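\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ddt}{\frac{\ud}{\ud t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\BOm}{\mathbf{\Omega}}
\newcommand{\tv}{\tilde{\mathbf{v}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\MH}{\mathscr{H}_{\mathbf{n}}}
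\newcommand{\ML}{\mathscr{L}}
\newcommand{\MT}{\mathscr{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\Sz}{\mathbb{S}^3_0}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[A short proof of the uniaxial limit]
{A short proof of the uniaxial limit from the inertial Qian--Sheng model
to the Ericksen--Leslie model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang proved that, as the elastic coefficients vanish, well-prepared solutions of
the inertial Qian--Sheng model follow a Hilbert expansion around a smooth solution of the
inertial Ericksen--Leslie system. We give a short proof of their theorem, including the
construction of the expansion. The rate of change of the remainder is measured in a frame
that turns with the director. The singular term then cancels pointwise in the basic energy
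identity, and all other estimates follow from one inequality for a wave equation and a
Stokes system that are not coupled to each other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The orientational order of a nematic liquid crystal can be recorded by a unit vector, as
in the Ericksen--Leslie theory, or by a symmetric traceless matrix, as in the
Landau--de Gennes theory. When the elastic energy is weak compared with the bulk energy,
the matrix is forced to be nearly uniaxial, and the second description should reduce to
the first. This paper concerns that reduction for flows with rotational inertia.

We first fix the notation. Repeated indices are summed, $\Sz$ is the space of symmetric
traceless $3\times3$ matrices, $X:Y=X_{ij}Y_{ij}$ and $[X,Y]=XY-YX$. For vectors we write
$(\mm\nn)_{ij}=m_in_j$. Our conventions are $(\na\vv)_{ij}=\pa_jv_i$ and
$(\na\cdot\sigma)_i=\pa_j\sigma_{ij}$. The symmetric and skew parts of $\na\vv$ are
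$\DD=\DD(\vv)$ and $\BOm=\BOm(\vv)$, and
\[
d_{\vv}=\pa_t+\vv\cdot\na .
\]
All velocity fields are divergence free, and pressures are eliminated by the Leray
projection. The norm and inner product of $H^m(\mathbb{R}^3)$ are $\|\cdot\|_m$ and
$\langle\cdot,\cdot\rangle_m$, with $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_0$,
and $L^pH^m$ means $L^p(0,T;H^m)$. For integers $r\ge2$, the Leibniz rule and Sobolev
embedding give
\begin{align}
\|\phi\psi\|_m&\le C\big(\|\phi\|_{L^\infty}+\|\na\phi\|_{r-1}\big)\|\psi\|_m,
&&0\le m\le r,\label{product}\\
\|[\pa^\alpha,\phi]\psi\|_l&\le C\|\na\phi\|_r\|\psi\|_{|\alpha|+l-1},
&&\alpha\ne0,\quad |\alpha|+l\le r+1.\label{commutator}
\end{align}
We also use $\|\phi\psi\|_0\le C\|\phi\|_1\|\psi\|_1$ and Agmon's inequality
$\|\phi\|_{L^\infty}^2\le C\|\phi\|_1\|\phi\|_2$.

\subsection{Ericksen--Leslie theory}

In the theory of Ericksen \cite{E} and Leslie \cite{Les}, the velocity $\vv$ and the
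director $\nn\in\mathbb{S}^2$ satisfy
\begin{equation}\label{EL}
\begin{aligned}
&d_\vv\vv+\na p=\na\cdot(\sigma^L+\sigma^E),\qquad \na\cdot\vv=0,\\
&\nn\times\big(I\,d_\vv^2\nn-\hh+\gamma_1\NN+\gamma_2\DD\cdot\nn\big)=0 .
\end{aligned}
\end{equation}
Here $\NN=d_\vv\nn-\BOm\cdot\nn$, and with our index conventions the Leslie stress is
\[
\sigma^L=\alpha_1(\nn\nn:\DD)\nn\nn+\alpha_2\NN\nn+\alpha_3\nn\NN+\alpha_4\DD
+\alpha_5(\DD\cdot\nn)\nn+\alpha_6\nn(\DD\cdot\nn).
\]
The molecular field $\hh=-\delta E_F/\delta\nn$ and the Ericksen stress
$\sigma^E_{ij}=-\frac{\pa E_F}{\pa n_{k,j}}n_{k,i}$ come from the Oseen--Frank density
\[
E_F=\frac{k_1}2(\na\cdot\nn)^2+\frac{k_2}2(\nn\cdot\na\times\nn)^2
+\frac{k_3}2|\nn\times(\na\times\nn)|^2
+\frac{k_2+k_4}2\big(\operatorname{tr}(\na\nn)^2-(\na\cdot\nn)^2\big).
\]
For $I>0$ the director equation is hyperbolic. Classical solutions in this case were
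studied by Jiang--Luo \cite{JL}.

\subsection{Landau--de Gennes theory}

The order parameter is now $Q\in\Sz$, and the free energy density \cite{DG} is
$\ve^{-1}f_b+f_e$, where $0<\ve\le1$ and
\[
f_b=-\frac a2|Q|^2-\frac b3\operatorname{tr}Q^3+\frac c4|Q|^4,\qquad
f_e=\frac12\big(L_1|\na Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\big).
\]
The variational derivatives of the two parts are
\begin{align*}
\MT(Q)&=-aQ-bQ^2+c|Q|^2Q+\tfrac b3|Q|^2\II,\\
(\ML Q)_{kl}&=-L_1\Delta Q_{kl}
-\tfrac12(L_2+L_3)\big(Q_{km,ml}+Q_{lm,mk}-\tfrac23\delta_{kl}Q_{ij,ij}\big).
\end{align*}
We write the model of Qian and Sheng \cite{QS}, in the version of \cite{LW}, as a system
of first order in time:
\begin{align}
&d_\vv Q=P,\label{QS1}\\
&J\,d_\vv P+\ML Q+\ve^{-1}\MT(Q)+\mathcal{M}=0,\label{QS2}\\
&d_\vv\vv+\na p=\na\cdot\big(\sigma+\sigma^d(Q,Q)\big),\qquad\na\cdot\vv=0.\label{QS3}
\end{align}
The constitutive relations are
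\begin{align*}
\mathcal{M}&=\mu_1(P-[\BOm,Q])+\tfrac{\mu_2}2\DD,\qquad
\sigma^d_{ij}(Q,\overline{Q})=-\frac{\pa f_e}{\pa Q_{kl,j}}(\na Q)\,\overline{Q}_{kl,i},\\
\sigma&=\beta_1(Q:\DD)Q+\beta_4\DD+\beta_5\DD Q+\beta_6Q\DD+\beta_7(\DD Q^2+Q^2\DD)\\
&\quad+\tfrac{\mu_2}2(P-[\BOm,Q])+\mu_1\big[Q,P-[\BOm,Q]\big].
\end{align*}
We assume $J>0$, $a\ge0$, $b,c>0$, $L_1>0$, $L_1+L_2+L_3>0$, and
\begin{equation}\label{viscosity}
\begin{gathered}
\beta_6-\beta_5=\mu_2,\qquad \beta_1,\mu_1>0,\qquad \beta_7\ge0,\qquad
\bar\beta:=\beta_4-\frac{\mu_2^2}{4\mu_1}>0,\\
(\beta_5+\beta_6)^2<8\beta_7\bar\beta\ \text{ if }\beta_7>0,\qquad
\beta_5+\beta_6=0\ \text{ if }\beta_7=0 .
\end{gathered}
\end{equation}
For the Cauchy problem with fixed $\ve$ we refer to De Anna--Zarnescu \cite{DZ}.

The viscous and elastic assumptions are used through two coercivity properties, which are
verified in Subsection \ref{app:coercive}. First, write
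$\sigma=\Sigma(Q)\na\vv+\frac{\mu_2}2P+\mu_1[Q,P]$, where the linear map $\Sigma(Q)$ is
polynomial in $Q$. There is $\nu>0$, independent of $Q$, such that
\begin{equation}\label{coercive-v}
\langle\Sigma(Q)\na\uu,\na\uu\rangle\ge\nu\|\na\uu\|_0^2\qquad\text{if }\na\cdot\uu=0.
\end{equation}
Second, $\ML=-\pa_i(\Lambda_0^{ij}\pa_j)$, where the constant linear maps
$\Lambda^{ij}=\Lambda^{ij}_0$ of $\Sz$ satisfy
\begin{equation}\label{coercive-e}
(\Lambda^{ij})^*=\Lambda^{ji},\qquad \Lambda^{ij}X_j:X_i\ge\ell\,X_i:X_i,\qquad
\ell=\min(L_1,L_1+L_2+L_3).
\end{equation}

\subsection{Motivations and main results}

Wang--Zhang--Zhang used Hilbert expansions to derive the non-inertial Ericksen--Leslie
system rigorously from the Doi--Onsager equation \cite{WZZ1} and from the Beris--Edwards
model \cite{WZZ3}. Li--Wang \cite{LW} treated the inertial system
\eqref{QS1}--\eqref{QS3} when $\mu_1\gg J$. Li--Wang--Zeng \cite{LWZ} removed this
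restriction, and shortened the estimates by keeping the remainder of $P$ as an unknown.
They also treated a simultaneous limit of vanishing inertia, which we do not consider.
Our aim is a simpler proof of the theorem of \cite{LW}.

Let $s=\frac{b+\sqrt{b^2+24ac}}{4c}$. The coefficients of the limit system
are\footnote{In the 2019 arXiv version of \cite{LW}, $k_1=k_3$ is misprinted as
$2(L_1+L_2+L_3)s^2$, and the cubic term of $B_2$ in Subsection \ref{sec:hierarchy} is
omitted. We use the correct expressions, which agree with \cite{LWZ}.}
\begin{equation}\label{coefficients}
\begin{gathered}
\alpha_1=\beta_1s^2,\qquad \alpha_2=\tfrac12\mu_2s-\mu_1s^2,\qquad
\alpha_3=\tfrac12\mu_2s+\mu_1s^2,\\
\alpha_4=\beta_4-\tfrac13(\beta_5+\beta_6)s+\tfrac29\beta_7s^2,\quad
\alpha_5=\beta_5s+\tfrac13\beta_7s^2,\quad \alpha_6=\beta_6s+\tfrac13\beta_7s^2,\\
\gamma_1=2\mu_1s^2,\qquad\gamma_2=\mu_2s,\qquad I=2Js^2,\\
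k_1=k_3=(2L_1+L_2+L_3)s^2,\qquad k_2=2L_1s^2,\qquad k_4=L_3s^2 .
\end{gathered}
\end{equation}
Given a director field, put $Q_0=s(\nn\nn-\frac13\II)$, $\MH=\MT'(Q_0)$ and
$\MH^\ve=\MH+\ve\ML$. Let $\Pi$ be the orthogonal projection of $\Sz$ onto $\Ker\MH$, and
$\Pi^\perp=1-\Pi$. These projections are called $\mathscr{P}^{in}$ and
$\mathscr{P}^{out}$ in \cite{LW}.

\begin{theorem}\label{thm:main}
Let $(\nn,\vv_0)$ solve \eqref{EL} on $[0,T]$ with the coefficients \eqref{coefficients},
and suppose that $(\vv_0,\pa_t\nn,\na\nn)\in L^\infty H^k$ for an integer $k\ge16$. Let
$(Q_1,Q_2,Q_3,\vv_1,\vv_2)$ be any family given by Proposition \ref{prop:Hilbert}, and set
\[
\tQ=\sum_{j=0}^3\ve^jQ_j,\qquad \tv=\sum_{j=0}^2\ve^j\vv_j .
\]
Prescribe $Q^\ve,\pa_tQ^\ve,\vv^\ve$ at $t=0$ in such a way that the remainder, defined by
\[
Q^\ve=\tQ+\ve^3R,\qquad \vv^\ve=\tv+\ve^3\uu,
\]
satisfies
\begin{equation}\label{data}
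\|\uu(0)\|_2+\|R(0)\|_3+\|\pa_tR(0)\|_2+\ve^{-1}\|\Pi^\perp R(0)\|_0\le E_0 .
\end{equation}
There are $\ve_0,E_1>0$, independent of $\ve$, with the following property. For
$\ve<\ve_0$, the system \eqref{QS1}--\eqref{QS3} has exactly one solution on $[0,T]$ with
these data and with $(\pa_tQ^\ve,\na Q^\ve,\vv^\ve)\in L^\infty H^2$,
$\vv^\ve\in L^2H^3$. Its remainder satisfies $\Ef(R,\uu)\le E_1$ on $[0,T]$, where
\begin{align*}
\Ef(R,\uu)=\int_{\mathbb{R}^3}\Big\{&|\uu|^2+|R|^2+|d_{\tv}R|^2+\ve^{-1}\MH^\ve R:R\\
&+\ve^2\big(|\na\uu|^2+|\na d_{\tv}R|^2+\ve^{-1}\MH^\ve\pa_iR:\pa_iR\big)\\
&+\ve^4\big(|\Delta\uu|^2+|\Delta d_{\tv}R|^2+\ve^{-1}\MH^\ve\Delta R:\Delta R\big)
\Big\}\,\ud\mathbf{x}.
\end{align*}
\end{theorem}

This contains \cite[Theorem 1.1]{LW}, where $k\ge20$ and $\mu_1\gg J$.

We describe the idea of the proof. The energy of the remainder contains
$\ve^{-1}\langle\MH R,R\rangle$. Differentiating $\MH$ in time produces a singular term
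that the energy does not control. In \cite{LW,LWZ} this term is rewritten by means of the
remainder equation as the time derivative of a correction, plus errors. The corrected
energy must then be made positive, either by $\mu_1\gg J$ or by adding a large multiple
of $\|R\|_0^2$. Our argument rests on three observations.

\begin{enumerate}
\item The operator $\MH$ changes only by rotation, with angular velocity
$A=(d_{\vv_0}\nn)\nn-\nn(d_{\vv_0}\nn)$. If $P_R$ is the remainder of $P$, we use
$S=P_R-[A,R]$ as the unknown. The bad term then disappears (Lemma \ref{lem:singular}),
and the energy is a sum of nonnegative terms.
\item In the estimates for derivatives, $\ve^{-1}\MH R$ can be treated as a source. Each
derivative carries a weight $\ve$, and $R$ is one derivative more regular than $S$.
\item Since $J>0$, every term that couples the tensor equations to the fluid equation is
of lower order, so no cancellation between the two is needed. One estimate for an
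uncoupled linear system (Lemma \ref{lem:linear}) yields the terms of the expansion,
local existence and the uniform bound.
\end{enumerate}

The expansion, the weights and the spectral properties of $\MH$ go back to \cite{WZZ3}.
The orthogonality of $\uu\cdot\na Q_0$ to the range of $\MH$, and the linearity of the
equations for the first corrector, are used in \cite{LW}. The unknown $P_R$ is taken from
\cite{LWZ}. The matrix $A=[d_{\vv_0}(\nn\nn),\nn\nn]$ is Kato's adiabatic generator
\cite{K} for the projection $\nn\nn$. Estimating the hyperbolic and parabolic parts of a
system separately is classical, see Vol'pert--Hudjaev \cite{VH}. No result of
\cite{LW,LWZ,WZZ3} is assumed below.

\section{The Hilbert expansion}

From now on $(\nn,\vv_0)$ is the solution in Theorem \ref{thm:main}, and a dot always
means $d_{\vv_0}$. For $\Sz$-valued fields $X$ we put
\begin{equation}\label{def:A}
\na_tX=\dot X-[A,X],\qquad A=\dot\nn\nn-\nn\dot\nn .
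\end{equation}
Note that $A$ is skew and $A\cdot\nn=\dot\nn$.

\subsection{Critical points and the linearized operator}

From $2cs^2-bs-3a=0$ and $Q_0^2=\frac{s^2}3\nn\nn+\frac{s^2}9\II$ we obtain $\MT(Q_0)=0$
and
\begin{equation}\label{def:H}
\MH X=bs\big(X-\nn\nn X-X\nn\nn+\tfrac23(X:\nn\nn)\II\big)
+2cs^2(X:\nn\nn)\big(\nn\nn-\tfrac13\II\big).
\end{equation}
Thus $\MH$ is a multiple of the identity on each of the three orthogonal subspaces
\[
\{\nn\mm+\mm\nn:\ \mm\perp\nn\},\qquad\{X\in\Sz:\ X\cdot\nn=0\},\qquad\mathbb{R}Q_0,
\]
with eigenvalues $0$, $bs$ and $\frac s3\sqrt{b^2+24ac}$. The last two are positive.
Hence $\MH X:X$ is comparable to $|\Pi^\perp X|^2$, and $\pa_iQ_0\in\Ker\MH$. Since the
eigenvalues are constants, $\Pi$ and $\MH^{-1}\Pi^\perp$ are fixed polynomials in $\MH$,
and so they are polynomials in $\nn$.

\begin{lemma}\label{lem:symmetry}
{\rm(i)} The derivative $\na_t$ commutes with $\MH$ and with $\Pi$. Moreover,
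\begin{equation}\label{rotation}
(d_{\vv_0}\MH)X:X=-2\,\MH X:[A,X]\qquad\text{for all }X\in\Sz.
\end{equation}
{\rm(ii)} If $X\in\Ker\MH$, then $\Pi[A,X]=0$ and $\Pi\,\MT''(Q_0)(X,X)=0$.
\end{lemma}

\begin{proof}
For orthogonal $O$ we have $\MT(OQO^T)=O\MT(Q)O^T$, and therefore
$\mathscr{H}_{O\nn}(OXO^T)=O(\MH X)O^T$. Take $O=e^{\theta A}$ and differentiate at
$\theta=0$. Since $A\cdot\nn=\dot\nn$, this gives
\[
(d_{\vv_0}\MH)X+\MH[A,X]=[A,\MH X].
\]
So $\na_t$ commutes with $\MH$, and hence with $\Pi$. Contracting with $X$ gives
\eqref{rotation}, because $\MH$ is symmetric and $[A,\cdot]$ is skew.

For (ii), take $O=\II-2\nn\nn$. Conjugation by $O$ acts as $-1$ on $\Ker\MH$ and as $+1$
on its orthogonal complement. It fixes $Q_0$ and changes the sign of $A$. Consequently it
fixes both $[A,X]$ and $\MT''(Q_0)(X,X)$.
\end{proof}

\subsection{The Hilbert expansion}\label{sec:hierarchy}

Substitute $Q=\sum\ve^jQ_j$, $P=\sum\ve^jP_j$ and $\vv=\sum\ve^j\vv_j$ into
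\eqref{QS1}--\eqref{QS3}, and let $\{\cdot\}_j$ denote the coefficient of $\ve^j$. The
equation of order $\ve^{-1}$ is $\MT(Q_0)=0$. The equations of order $\ve^j$, $j=0,1,2$,
are
\begin{align}
&\dot Q_j+\sum_{i=1}^j\vv_i\cdot\na Q_{j-i}=P_j,\label{H1}\\
&\MH Q_{j+1}+\Gamma_j=0,\qquad
\Gamma_j:=J\dot P_j+\ML Q_j+J\sum_{i=1}^j\vv_i\cdot\na P_{j-i}+\{\mathcal{M}\}_j+B_j,
\label{H2}\\
&\dot\vv_j+\sum_{i=1}^j\vv_i\cdot\na\vv_{j-i}+\na p_j
=\na\cdot\{\sigma+\sigma^d(Q,Q)\}_j,\qquad\na\cdot\vv_j=0,\label{H3}
\end{align}
where
\[
B_0=0,\qquad B_1=\tfrac12\MT''(Q_0)(Q_1,Q_1),\qquad
B_2=\MT''(Q_0)(Q_1,Q_2)+c|Q_1|^2Q_1 .
\]
Equation \eqref{H2} is equivalent to the pair
\begin{equation}\label{split}
\Pi\Gamma_j=0,\qquad \Pi^\perp Q_{j+1}=-\MH^{-1}\Pi^\perp\Gamma_j .
\end{equation}

\begin{proposition}\label{prop:EL}
With $P_0=\dot Q_0$, we have $\Pi\Gamma_0=0$, and \eqref{H3} holds for $j=0$.
\end{proposition}

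\begin{proof}
For every unit vector field $\nn$,
\[
f_e(\na Q_0)=\frac{s^2}2\Big(2L_1|\na\nn|^2+L_2(\na\cdot\nn)^2
+L_3\operatorname{tr}(\na\nn)^2+(L_2+L_3)|(\nn\cdot\na)\nn|^2\Big).
\]
This equals $E_F$, because $|(\nn\cdot\na)\nn|=|\nn\times(\na\times\nn)|$ and
$|\na\nn|^2=|\na\times\nn|^2+\operatorname{tr}(\na\nn)^2$. By the chain rule,
$\sigma^d(Q_0,Q_0)=\sigma^E$, and $\ML Q_0:s(\nn\mm+\mm\nn)=-\hh\cdot\mm$ for
$\mm\perp\nn$. Also $P_0-[\BOm(\vv_0),Q_0]=s(\nn\NN+\NN\nn)$. Hence, by \eqref{EL},
\[
\Gamma_0:s(\nn\mm+\mm\nn)
=\big(2Js^2\ddot\nn-\hh+2\mu_1s^2\NN+\mu_2s\,\DD(\vv_0)\cdot\nn\big)\cdot\mm=0 .
\]
Finally, insert the formula for $Q_0^2$ and the identity
$[Q_0,\nn\NN+\NN\nn]=s(\nn\NN-\NN\nn)$ into $\sigma$. With \eqref{coefficients} we get
$\{\sigma\}_0=\sigma^L-\frac13\beta_1s^2(\nn\nn:\DD(\vv_0))\II$, and the last term is
absorbed by the pressure.
\end{proof}

\subsection{Existence of the Hilbert expansion}

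To count time derivatives we use the spaces
\[
Y^m=\{\phi:\ \pa_t^l\phi\in L^\infty H^{m-2l}\text{ whenever }0\le2l\le m\}.
\]
They are algebras for $m\ge2$, and $\na$ and $\pa_t$ lower the index by one and two
respectively.

\begin{proposition}\label{prop:Hilbert}
For $j=1,2$, prescribe initial values of $(\Pi Q_j,\Pi P_j,\vv_j)$ in
$H^{k-4j+1}\times H^{k-4j}\times H^{k-4j}$. Then \eqref{H1}--\eqref{H3}, $j=0,1,2$, have
a unique solution with these initial values, with $\Pi Q_3=0$, and with
$(Q_j,\na Q_j,\pa_tQ_j,\vv_j)\in L^\infty H^{k-4j}$ for $j=1,2$. It satisfies
\[
(Q_j,\na Q_j,\pa_tQ_j,P_j,\vv_j)\in Y^{k-4j}\quad(j=1,2),\qquad Q_3\in Y^{k-10}.
\]
\end{proposition}

The proof uses the following linear system for $V=(R,S,\uu)$, where $R,S$ take values in
$\Sz$:
\begin{equation}\label{linear}
\begin{aligned}
&d_\ww R=S+F,\qquad J\,d_\ww S-\pa_i(\Lambda^{ij}\pa_jR)=G,\\
&d_\ww\uu+\na\pi-\na\cdot\big(\Sigma(\overline{Q})\na\uu\big)=\na\cdot K,\qquad
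\na\cdot\uu=0 .
\end{aligned}
\end{equation}
Let $X^m=H^{m+1}\times H^m\times H^m$, and define
\[
\CE_m=\sum_{|\alpha|\le m}\langle\Lambda^{ij}\pa_j\pa^\alpha R,\pa_i\pa^\alpha R\rangle
+\|R\|_m^2+J\|S\|_m^2+\|\uu\|_m^2,\qquad \CD_m=\nu\|\na\uu\|_m^2 .
\]
If $\Lambda$ is bounded and satisfies \eqref{coercive-e}, then $\CE_m$ is comparable to
$\|V\|_{X^m}^2$. On a given time interval, $\CX^m$ denotes the space of $V$ for which
$\|V\|_{\CX^m}^2:=\operatorname{ess\,sup}_t\CE_m+\int\CD_m\,\ud t$ is finite.

\begin{lemma}\label{lem:linear}
Let $m\ge0$ and $r=\max(m,2)$. Suppose that $\ww\in L^2H^{r+1}$ is divergence free, that
$\overline{Q}$ takes values in $\Sz$, that $\Lambda(t,\mathbf{x})$ satisfies
\eqref{coercive-e}, and that
\begin{equation}\label{coef-bounds}
\ww,\ \na\overline{Q},\ \na\Lambda\in L^\infty H^r,\qquad
\overline{Q},\ \Lambda,\ \pa_t\Lambda\in L^\infty([0,T]\times\mathbb{R}^3).
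\end{equation}

{\rm(i)} For $V(0)\in X^m$ and $(F,G,K)\in L^2X^m$, the system \eqref{linear} has a unique
solution in $\CX^m$. It belongs to $C([0,T];X^m)$, the energy $\CE_m$ is absolutely
continuous, and
\begin{equation}\label{energy}
\ddt\CE_m+\CD_m\le2\langle G,S\rangle_m
+C\Big((1+\|\ww\|_{r+1})\CE_m+\CE_m^{1/2}\|F\|_{m+1}+\|K\|_m^2\Big).
\end{equation}
The constant depends only on $m$, the material constants and the norms in
\eqref{coef-bounds}.

{\rm(ii)} Existence and uniqueness persist if we add to the sources linear differential
expressions $(F,G,K)$ in $V$ that satisfy
\begin{equation}\label{lower}
\|F\|_{m+1}+\|G\|_m\le C(\CE_m+\CD_m)^{1/2},\qquad \|K\|_m\le C\CE_m^{1/2}.
\end{equation}
\end{lemma}

Inequality \eqref{energy} is the sum of the usual energy estimates for a wave equation
and for a Stokes system. The proof is given in Subsection \ref{app:linear}.

\begin{proof}[Proof of Proposition \ref{prop:Hilbert}]
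Since $I>0$ and $\ddot\nn\cdot\nn=-|\dot\nn|^2$, the system \eqref{EL} expresses the time
derivative of $z=(\vv_0,\dot\nn,\na\nn)$ through polynomials in $\nn,z,\na z,\na^2z$ that
vanish for $z\equiv0$, and the Leray projection. Differentiating repeatedly in time, we
pass from $z\in L^\infty H^k$ to $z\in Y^k$. Hence $\na Q_0,P_0,\vv_0,A\in Y^k$, and
multiplication by a polynomial in $\nn$ preserves $Y^m$ for $m\le k$.

Now let $j\in\{1,2\}$ and $m=k-4j$. Suppose that the terms of index less than $j$ have
been found, with the stated regularity and with $\Pi\Gamma_{j-1}=0$.

{\it Step 1. Reduction to a linear system.}
By \eqref{split}, $Z:=\Pi^\perp Q_j$ is known and belongs to $Y^{m+2}$. Put
\[
W=\dot Z+\sum_{0<i<j}\vv_i\cdot\na Q_{j-i}\in Y^m .
\]
Lemma \ref{lem:symmetry}(i) gives $\Pi\dot Z=\Pi[A,Z]$, so that $\Pi W\in Y^{m+2}$. We
introduce new unknowns by
\[
Q_j=R+Z,\qquad P_j=S+[A,R]+W,\qquad\vv_j=\uu,\qquad R\in\Ker\MH .
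\]
Then \eqref{H1} reads $\na_tR=S-\uu\cdot\na Q_0$, which forces $S\in\Ker\MH$. By Lemma
\ref{lem:symmetry},
\[
\Pi P_j=S+\Pi W,\qquad \Pi\dot P_j=\na_tS+\na_t\Pi W+\Pi[A,P_j].
\]
The only term of \eqref{H2}--\eqref{H3} that is not affine in $(R,S,\uu)$ is
$\frac12\MT''(Q_0)(R,R)$, which occurs for $j=1$. It is annihilated by $\Pi$, by Lemma
\ref{lem:symmetry}(ii). Therefore \eqref{H1}, $\Pi\Gamma_j=0$ and \eqref{H3} say that
$R,S\in\Ker\MH$ and
\begin{equation}\label{corrector}
\begin{aligned}
&\na_tR=S-\uu\cdot\na Q_0,\\
&J\na_tS+(\Pi\ML\Pi+\Pi^\perp\ML\Pi^\perp)R=\Pi\,G_*(\Pi R,\Pi S,\uu,\na\uu),\\
&\dot\uu+\na p_j-\na\cdot\big(\Sigma(Q_0)\na\uu\big)
=\na\cdot K_*\big(\Pi R,\na(\Pi R),\Pi S,\uu\big).
\end{aligned}
\end{equation}
Here $G_*$ and $K_*$ are affine functions of their arguments. Their coefficients are sums
of polynomials in $\nn$ and elements of $Y^m$. Their free terms lie in $Y^m$, the least
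regular contributions being $\ML Z$, $W$ and $\na_t\Pi W$. The term
$\Pi^\perp\ML\Pi^\perp R$ vanishes for $R\in\Ker\MH$, and has been added for the next
step.

{\it Step 2. Solution of the linear system.}
We solve \eqref{corrector} for arbitrary $\Sz$-valued $R$ and $S$. Its principal part is
\eqref{linear} with
\[
\ww=\vv_0,\qquad\overline{Q}=Q_0,\qquad
\Lambda^{ij}=\Pi\Lambda_0^{ij}\Pi+\Pi^\perp\Lambda_0^{ij}\Pi^\perp,
\]
and this $\Lambda$ inherits \eqref{coercive-e} from $\Lambda_0$. By \eqref{product}, the
other linear terms satisfy \eqref{lower} at every level from $0$ to $m$. Lemma
\ref{lem:linear}(ii) gives a solution in $\CX^m$, which is unique even in $\CX^0$.

Since $\Pi$ commutes with $\na_t$ and fixes $\uu\cdot\na Q_0$, the triple
$(\Pi R,\Pi S,\uu)$ solves \eqref{corrector} too, with the same initial values. Hence
$R,S\in\Ker\MH$. Differentiating \eqref{corrector} in time as above, we get
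$(R,\na R,S,\uu)\in Y^m$. Together with \eqref{H1}, this gives the stated regularity of
the terms of index $j$.

After the step $j=2$, \eqref{split} yields $Q_3=-\MH^{-1}\Gamma_2\in Y^{k-10}$.
\end{proof}

\section{The estimate for the remainder}

In this section $C$ may depend on the terms of the expansion, but not on $\ve$ or on the
remainder. We drop the superscript $\ve$ from $Q^\ve$ and $\vv^\ve$.

\subsection{The system for the remainder}

Put $\tP=d_{\tv}\tQ$. Then $(\tQ,\tP,\tv)$ satisfies \eqref{QS1} exactly. Its defects in
\eqref{QS2} and \eqref{QS3} are polynomials in $\ve$, whose coefficients of order at most
two vanish by \eqref{H1}--\eqref{H3}. We write these defects (left side minus right side)
as $\ve^3\rho_1$ and $\ve^3\na\cdot\rho_2$. By Proposition \ref{prop:Hilbert}, uniformly
in time,
\begin{equation}\label{approx}
\|\rho_1\|_2+\|\rho_2\|_2+\|\tP\|_3\le C,\qquad
\|\tQ-Q_0\|_4+\|\tv-\vv_0\|_3\le C\ve .
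\end{equation}
The least regular term here is $\pa_t^2Q_3\in Y^{k-14}$, which explains the assumption
$k\ge16$.

We define $V=(R,S,\uu)$ by
\[
Q=\tQ+\ve^3R,\qquad \vv=\tv+\ve^3\uu,\qquad P=\tP+\ve^3P_R,\qquad S=P_R-[A,R].
\]
Subtracting the equations for $(\tQ,\tP,\tv)$, we see that \eqref{QS1}--\eqref{QS3} is
equivalent to
\begin{equation}\label{remainder}
\begin{aligned}
&d_\vv R=S+F,\qquad J\,d_\vv S+\ML R=-\ve^{-1}\MH R+G-\rho_1,\\
&d_\vv\uu+\na\pi-\na\cdot\big(\Sigma(Q)\na\uu\big)=\na\cdot(K-\rho_2),\qquad\na\cdot\uu=0,
\end{aligned}
\end{equation}
where
\begin{align*}
F&=[A,R]-\uu\cdot\na\tQ,\\
G&=-J\big([d_\vv A,R]+[A,S+F]+\uu\cdot\na\tP\big)-\tfrac{\mu_2}2\DD(\uu)\\
&\quad-\mu_1\big(P_R-[\BOm(\uu),Q]-[\BOm(\tv),R]\big)-\mathscr{B}R,\\
K&=-\tv\uu+\ve^{-3}\big(\Sigma(Q)-\Sigma(\tQ)\big)\na\tv+\tfrac{\mu_2}2P_R\\
&\quad+\mu_1\big([Q,P_R]+[R,\tP]\big)+\sigma^d(Q,R)+\sigma^d(R,\tQ),\\
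\mathscr{B}&=\ve^{-1}\int_0^1\big(\MT'(\tQ+\theta\ve^3R)-\MT'(Q_0)\big)\,\ud\theta .
\end{align*}
This has the form \eqref{linear} with $\ww=\vv$, $\overline{Q}=Q$ and $\Lambda=\Lambda_0$.

\subsection{Uniform estimates for the remainder}

We use the energy and dissipation
\[
\CE=\ve^{-1}\langle\MH R,R\rangle+\sum_{m=0}^2\ve^{2m}\CE_m,\qquad
\CD=\sum_{m=0}^2\ve^{2m}\CD_m .
\]
In this subsection and the next, $V\in\CX^2$ is a solution of \eqref{remainder} on a time
interval on which
\begin{equation}\label{bootstrap}
\CE\le\ve^{-1}.
\end{equation}

\begin{lemma}\label{lem:regular}
We have
\begin{equation}\label{close}
\|\na Q\|_2+\|\vv\|_2\le C,\qquad \|Q-Q_0\|_2+\|\vv-\vv_0\|_{L^\infty}\le C\ve .
\end{equation}
Moreover, $(F,G,K)$ satisfies \eqref{lower} for $m=0,1,2$, with $C$ independent of $\ve$.
\end{lemma}

\begin{proof}
By \eqref{bootstrap}, $\|\ve^3V\|_{X^1}\le C\ve^{3/2}$ and
$\|\ve^3V\|_{X^2}\le C\ve^{1/2}$. In particular $\|\ve^3R\|_2\le C\ve$, and Agmon's
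inequality gives $\|\ve^3\uu\|_{L^\infty}\le C\ve$. With \eqref{approx}, this proves
\eqref{close}. As $\MT'$ is a polynomial, it also gives $\|\mathscr{B}\|_2\le C$.

The bound for $F$ follows from $\|A\|_3+\|\na\tQ\|_3\le C$. Each term of $G$ is a
coefficient $\phi$ times one of $R,S,\uu,\na\uu$. Each term of $K$ is a coefficient
$\phi$ times one of $R,\na R,S,\uu$. In all cases $\phi$ is a polynomial in
\[
Q,\quad\tQ,\quad\na Q,\quad\na\tQ,\quad\tP,\quad\na\tP,\quad\tv,\quad\na\tv,\quad
A,\quad d_\vv A,\quad\mathscr{B}.
\]
Thus $\|\phi\|_{L^\infty}+\|\na\phi\|_1\le C$, and \eqref{product} with $r=2$ gives
\eqref{lower}.
\end{proof}

The next lemma is the reason for the choice of $S$.

\begin{lemma}\label{lem:singular}
We have
\[
\ddt\,\ve^{-1}\langle\MH R,R\rangle\le2\ve^{-1}\langle\MH R,S\rangle+C\CE_0 .
\]
\end{lemma}

\begin{proof}
We use \eqref{rotation}, then the first equation of \eqref{remainder} and
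$\uu\cdot\na Q_0\in\Ker\MH$:
\begin{align*}
d_\vv(\MH R:R)
&=2\MH R:\big(d_\vv R-[A,R]\big)+\big((\vv-\vv_0)\cdot\na\MH\big)R:R\\
&=2\MH R:S-2\MH R:\big(\uu\cdot\na(\tQ-Q_0)\big)+\big((\vv-\vv_0)\cdot\na\MH\big)R:R .
\end{align*}
By \eqref{approx} and \eqref{close}, the last two terms are bounded by
$C\ve(|R||\uu|+|R|^2)$. Integrate over $\mathbb{R}^3$ and divide by $\ve$.
\end{proof}

\subsection{The uniform energy estimate}

\begin{proposition}\label{prop:energy}
Under \eqref{bootstrap}, there is $C_*$ independent of $\ve$ such that
\[
\ddt\CE+\frac12\CD\le C_*(1+\CE).
\]
\end{proposition}

\begin{proof}
By \eqref{close}, the inequality \eqref{energy} applies to \eqref{remainder} for
$m=0,1,2$, with a uniform constant. Together with Lemma \ref{lem:regular} and
\eqref{approx}, it gives
\[
\ddt\CE_m+\CD_m\le-2\ve^{-1}\langle\MH R,S\rangle_m
+C\Big(1+(1+\|\vv\|_3)\CE_m+\CE_m^{1/2}\CD_m^{1/2}\Big).
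\]
Multiply by $\ve^{2m}$, sum over $m$, and add the inequality of Lemma \ref{lem:singular}.
The singular term with $m=0$ cancels. For $m=1,2$ we have $\|R\|_m^2\le C\CE_{m-1}$, and
so
\[
\ve^{2m-1}|\langle\MH R,S\rangle_m|
\le C\big(\ve^{m-1}\|R\|_m\big)\big(\ve^m\|S\|_m\big)\le C\CE .
\]
Finally $\|\vv\|_3\le C+C\ve^3\|\na\uu\|_2\le C+C\ve\CD^{1/2}$, and $\ve\CE\le1$. Hence
\[
\ddt\CE+\CD\le C(1+\CE)+C(1+\CE^{1/2})\CD^{1/2},
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

The first equation of \eqref{remainder} can be written as
\begin{equation}\label{S-R}
d_{\tv}R=S+[A,R]-\uu\cdot\na Q .
\end{equation}
At $t=0$, this identity and \eqref{data} bound $V(0)$ in $X^2$. Also
$\langle\MH R,R\rangle\le C\|\Pi^\perp R\|_0^2$. Thus $\CE(0)\le C_0$, with $C_0$
independent of $\ve$. Put
\[
M=(1+C_0)e^{C_*T},\qquad\ve_0=1/M,
\]
and fix $\ve<\ve_0$.

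By Lemma \ref{lem:local} in the Appendix, \eqref{remainder} has a unique local solution.
It is continuous in $X^2$, and it can be continued as long as $\CE_2$ stays bounded. On
any interval $[0,t]$ where \eqref{bootstrap} holds, Proposition \ref{prop:energy} and
Gronwall's inequality give $\CE\le M<\ve^{-1}$. By continuity, \eqref{bootstrap} never
fails. So $\CE_2\le\ve^{-4}M$, the solution exists on $[0,T]$, and $\CE\le M$ there. Any
solution in the class of Theorem \ref{thm:main} has $V\in\CX^2$, so it coincides with
this one.

It remains to compare $\Ef$ with $\CE$. By \eqref{S-R} and \eqref{close},
$\|d_{\tv}R\|_m^2\le C\CE_m$ for $m\le2$. The terms of $\Ef$ that contain $\ML$ are
bounded by $C\ve^{2m}\CE_m$. The terms with $m=1,2$ that contain $\MH$ are bounded by
$C\ve^{2m-1}\|R\|_m^2\le C\ve^{2m-2}\CE_{m-1}$. The other terms of $\Ef$ are controlled
directly by $\CE$. Therefore $\Ef\le C\CE\le CM=:E_1$. \qed

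\section{Appendix}

We prove here the three auxiliary facts used above. None of them involves the limit
$\ve\to0$.

\subsection{The coercivity relations}\label{app:coercive}

Let $\DD=\DD(\uu)$, $\BOm=\BOm(\uu)$ and $N=-[\BOm,Q]$. For symmetric $X$ we have
$[Q,X]:\BOm=X:N$. The skew part of $\beta_5\DD Q+\beta_6Q\DD$ is $\frac{\mu_2}2[Q,\DD]$.
Therefore
\begin{align*}
\Sigma(Q)\na\uu:\na\uu
&=\beta_1(Q:\DD)^2+\beta_4|\DD|^2+(\beta_5+\beta_6)\,\DD Q:\DD+2\beta_7|\DD Q|^2\\
&\quad+\mu_2N:\DD+\mu_1|N|^2\\
&\ge\bar\beta|\DD|^2-|\beta_5+\beta_6|\,|\DD Q|\,|\DD|+2\beta_7|\DD Q|^2
\ \ge\ 2\nu|\DD|^2
\end{align*}
for some $\nu>0$, by \eqref{viscosity}. Since $2\|\DD\|_0^2=\|\na\uu\|_0^2$ for
divergence-free $\uu$, this proves \eqref{coercive-v}.

Next, $\|\na R\|_0^2=\|\na\times R\|_0^2+\|\na\cdot R\|_0^2$, where the curl and the
divergence are taken row by row. Hence
\begin{align*}
\langle\ML R,R\rangle&=L_1\|\na R\|_0^2+(L_2+L_3)\|\na\cdot R\|_0^2\\
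&=\int_{\mathbb{R}^3}\Big(\ell|\na R|^2+(L_1-\ell)|\na\times R|^2
+(L_1+L_2+L_3-\ell)|\na\cdot R|^2\Big)\ud\mathbf{x}.
\end{align*}
Let $\Lambda_0$ be the symmetric array for which the last integrand is
$\Lambda_0^{ij}\pa_jR:\pa_iR$. It satisfies \eqref{coercive-e}, and polarization gives
$\ML=-\pa_i(\Lambda_0^{ij}\pa_j)$.

\subsection{The proof of Lemma \ref{lem:linear}}\label{app:linear}

{\it The estimate.} For a smooth solution of \eqref{linear}, integration by parts gives
\begin{equation}\label{identity}
\begin{aligned}
\frac12\ddt\CE_0+\langle\Sigma(\overline{Q})\na\uu,\na\uu\rangle
&=\langle G,S\rangle-\langle K,\na\uu\rangle+\langle R,S+F\rangle\\
&\quad+\langle\Lambda^{ij}\pa_jR,\pa_iF-\pa_i\ww\cdot\na R\rangle
+\tfrac12\langle(d_\ww\Lambda^{ij})\pa_jR,\pa_iR\rangle .
\end{aligned}
\end{equation}
With \eqref{coercive-v} and Young's inequality, this is \eqref{energy} for $m=0$. For
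$|\alpha|\le m$, the triple $\pa^\alpha V$ solves \eqref{linear} with the sources
$\pa^\alpha(F,G,K)+(F_\alpha,G_\alpha,K_\alpha)$, where
\begin{gather*}
F_\alpha=-[\pa^\alpha,w_i]\pa_iR,\qquad
G_\alpha=-J[\pa^\alpha,w_i]\pa_iS+\pa_i\big([\pa^\alpha,\Lambda^{ij}]\pa_jR\big),\\
K_\alpha=[\pa^\alpha,\Sigma(\overline{Q})]\na\uu-\pa^\alpha(\uu\ww)+(\pa^\alpha\uu)\ww .
\end{gather*}
By \eqref{product} and \eqref{commutator},
\[
\|F_\alpha\|_1+\|G_\alpha\|_0\le C(1+\|\ww\|_{r+1})\CE_m^{1/2},\qquad
\|K_\alpha\|_0\le C\CE_m^{1/2}.
\]
Applying the case $m=0$ to each $\pa^\alpha V$ and summing, we obtain \eqref{energy}.

For a solution that is only in $\CX^m$, convolve the system for $\pa^\alpha V$ with a
mollifier $\eta_\delta$ in $\mathbf{x}$. Friedrichs' lemma states that, for Lipschitz
$\phi$ and $\psi\in L^2$, the commutator $[\phi,\eta_\delta*]\na\psi$ is bounded in $L^2$
by $C\|\na\phi\|_{L^\infty}\|\psi\|_0$ and tends to zero in $L^2$. Hence the sources of
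the mollified system converge in $L^2X^0$. The estimate for $m=0$, applied to
differences, shows that $\eta_\delta*\pa^\alpha V$ converges in $C([0,T];X^0)$, and the
time integral of \eqref{identity} passes to the limit. This proves continuity in time,
\eqref{energy} and uniqueness.

{\it Existence.} Mollify the coefficients, the sources and the data, which preserves the
hypotheses. The equations for $(R,R_j,S)$, with $R_j$ standing for $\pa_jR$, form a
symmetric hyperbolic system once the equations for the $R_j$ are multiplied by
$\Lambda^{ij}$. A linear symmetric hyperbolic system, whose coefficients are smooth and
bounded together with all derivatives, has an $H^\infty$ solution for $H^\infty$ data and
sources (Friedrichs \cite{F}; see \cite[Chapter 2]{BS}). The differences $R_j-\pa_jR$
solve a homogeneous transport system with zero data, so they vanish.

The equation for $\uu$ becomes a linear ordinary differential equation in $L^2$ after
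projection onto divergence-free fields with frequencies in a ball. This projection is
orthogonal and commutes with derivatives, so the estimate for $\uu$ is uniform in the
radius. We let the radius tend to infinity and then remove the mollification. By
\eqref{energy} and Gronwall's inequality, weak limits exist and give a solution in
$\CX^m$. This proves (i).

{\it Terms of lower order.} Work on an interval of length $\tau\le1$. Let $V$ solve
\eqref{linear} with zero data, and with sources that obey \eqref{lower} in terms of the
energy and dissipation of some $V'\in\CX^m$. Then \eqref{energy} and Gronwall's inequality
give $\|V\|_{\CX^m}^2\le C\tau^{1/2}\|V\|_{\CX^m}\|V'\|_{\CX^m}+C\tau\|V'\|_{\CX^m}^2$, so
that
\begin{equation}\label{contraction}
\|V\|_{\CX^m}\le C\tau^{1/2}\|V'\|_{\CX^m}.
\end{equation}
Thus (ii) follows from the contraction principle on consecutive intervals of a fixed small
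length. \qed

\subsection{Local solvability of the remainder system}

\begin{lemma}\label{lem:local}
Given $\ve$ and $M'$, there is $\tau>0$ with the following property. For data at any time
$t_0\in[0,T)$ with $\CE_2\le M'$, the system \eqref{remainder} has a unique solution in
$\CX^2$ on $[t_0,\min(t_0+\tau,T)]$. This solution is continuous in $X^2$.
\end{lemma}

\begin{proof}
Here constants may depend on $\ve$ and $M'$. The ball
$\mathbb{B}=\{\|V'\|_{\CX^2}^2\le2M'+1\}$ is complete for the norm of $\CX^0$, by weak
compactness. For $V'\in\mathbb{B}$, let $V=\Phi(V')$ solve \eqref{linear} with the given
data, with $\ww=\tv+\ve^3\uu'$, $\overline{Q}=\tQ+\ve^3R'$, $\Lambda=\Lambda_0$, and with
the right-hand sides of \eqref{remainder} evaluated at $V'$. By \eqref{product}, the three
sources are bounded in $L^2H^3$, $L^2H^2$ and $L^\infty H^2$ respectively. Also $\ww$ is
bounded in $L^2H^3$. Integrating \eqref{energy}, we get
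\[
\|V\|_{\CX^2}^2\le2M'+C\tau^{1/2}\big(1+\|V\|_{\CX^2}^2\big).
\]
So $\Phi$ maps $\mathbb{B}$ into itself if $\tau$ is small.

Let $V_i=\Phi(V_i')$ for $i=1,2$, and let $\delta$ denote the difference of the two. Then
$\delta V$ solves \eqref{linear} with the coefficients of $V_1'$ and zero data. Its
sources are the differences of the original sources, plus
\[
-\ve^3\delta\uu'\cdot\na R_2,\qquad-J\ve^3\delta\uu'\cdot\na S_2,\qquad
-\ve^3\uu_2\,\delta\uu'+\big(\Sigma(\overline{Q}_1)-\Sigma(\overline{Q}_2)\big)\na\uu_2 .
\]
They satisfy \eqref{lower} with $m=0$ in terms of $\delta V'$. Indeed, the products
$\delta\uu'\cdot\na S_2$, $\delta R'\,\na\uu_2$ and $\delta R'\,\na\uu_i'$ are estimated
by $\|\phi\psi\|_0\le C\|\phi\|_1\|\psi\|_1$, and all the others by \eqref{product} with
$r=2$. By \eqref{contraction}, $\Phi$ is a contraction in $\CX^0$ for small $\tau$. Its
fixed point solves \eqref{remainder}, and is continuous in $X^2$ by Lemma
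\ref{lem:linear}(i). The same difference estimate, applied on short intervals to any two
solutions in $\CX^2$, gives uniqueness.
\end{proof}

\end{document}
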